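\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, citecolor=black, linkcolor=blue, urlcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

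\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{rem*}{Remark}

\begin{document}

\title[A short proof of two weight estimates]{A short proof of the two weight estimates with matrix measures for well localized operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bickel, Culiuc, Treil and Wick that Sawyer-type testing conditions characterize the boundedness of a well localized operator between $L^2$ spaces with $d\times d$ matrix measures, over an arbitrary atomic filtration. A telescoping identity reduces the theorem to one square function estimate. We also prove the matrix Carleson embedding needed for that estimate, by comparing a least squares problem on a cube with the same problem on its children and applying Bernstein's inequality. This gives the original bound with $C(d)=4d^2$. An example shows that $4d^2$ is the best embedding constant for every $d$.
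\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

This paper concerns the inequality
\[
\|T(\bW f)\|_{L^2(\bV)}\le C\|f\|_{L^2(\bW)},
\]
where $\bW$ and $\bV$ are $d\times d$ matrix measures on a filtered space and $T$ is a \emph{well localized operator}, for example a Haar shift. Bickel, Culiuc, Treil and Wick \cite[Theorems 4.1 and 4.2]{BCTW} showed that it is equivalent to testing conditions on cubes. They assume nothing about the measures, and a cube may have any number of children. Our aim is a simpler proof of their theorems, in the same generality and with constants that are no larger. The definitions are in Sections \ref{s:setup1}--\ref{s:setup2}, and the statements are Theorems \ref{t:main1} and \ref{t:main2}.

The scalar dyadic theorem is due to Nazarov, Treil and Volberg \cite{NTV}; see \cite{Be} for another scalar proof and \cite{BW} for a matrix version under additional assumptions on the weights. The proof of the general theorem has two layers. In the first, two paraproducts are subtracted from the operator, their matrix entries are compared with those of the operator, and the remaining band is split into direct sums. The second layer, which \cite{BCTW} quotes, is the matrix weighted Carleson Embedding Theorem of Culiuc and Treil \cite{CT}. Its proof reduces to invertible weights, checks the convexity of a Bellman function by a second order expansion, and ends with a lemma on polynomials obtained from the inner--outer factorization. Kraus, Moucha and Roth \cite{KMR} sharpened that lemma by means of the Fej\'er--Riesz and Erd\H{o}s--Lax theorems, lowering the embedding constant $C(d)$ from $4e^2d^2$ to $4d^2$. We know of no earlier route to the theorem simpler than this one.

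We shorten both layers. In Section \ref{s:embed} we approximate $f$ on each cube by a constant, with a quadratic penalty. The best constant for a cube is a competitor on each of its children, and this remark replaces the whole convexity computation. The penalty is then removed by the classical Bernstein inequality, the only result we quote beyond basic measure theory and Hilbert space theory. In Section \ref{s:proof} we telescope the bilinear form along the filtration. Apart from one term at the top, this leaves two sums of the same kind, and a single square function estimate bounds both. Nothing is subtracted from the operator, and there is no band to decompose.

Several of the ideas come from earlier work. Introducing a parameter and clearing denominators by Cramer's rule is the strategy of \cite{CT}, where the parameter is credited to F.~Nazarov and goes back to \cite{NPTV}. In fact, the minimum in our least squares problem is an affine function of the Bellman function of \cite{CT}. The value $4d^2$ and the link with inequalities of Bernstein type are from \cite{KMR}; the ordinary Bernstein inequality suffices here because we apply it to a vector-valued polynomial instead of its squared norm. Penalized least squares minima are familiar as telescoping quantities in online regression \cite{AW}. The telescoping identity for the bilinear form is the non-standard decomposition of \cite{BCR}, and one of the two parts of our square function is the norm of the paraproduct of \cite{NTV, BCTW}.

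Finally, Section \ref{s:sharp}, which is not needed for the proof, shows that $4d^2$ is the smallest possible value of $C(d)$. This was known for $d=1$, see \cite{KMR}; we have not found it in the literature for $d\ge2$. Thus our bound implies the bound of \cite{BCTW} for every admissible value of $C(d)$.

\section{Setup: matrix-valued measures and martingale differences}\label{s:setup1}

\subsection{Atomic filtrations}
Let $\cD_n$, $n\in\Z$, be countable partitions of a set $\cX$, with $\cD_{n+1}$ refining $\cD_n$, and let $\cF$ be the $\sigma$-algebra they generate. The members of $\cD_n$ are the \emph{cubes} of rank $n$, and $\cD$ is the family of all cubes. Cubes of different ranks are regarded as different even if they agree as sets, and for cubes $R\subset Q$ includes the requirement $\rk R\ge\rk Q$. We put
\[
\cD(Q)=\{R\in\cD: R\subset Q\},\qquad \Ch^kQ=\cD(Q)\cap\cD_{\rk Q+k},\qquad \Ch Q=\Ch^1Q,
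\]
and write $Q^{(k)}$ for the ancestor of $Q$ of rank $\rk Q-k$. The family $\Ch Q$ may be infinite.

\subsection{Matrix-valued measures}
Let $\F$ be $\R$ or $\C$. A $d\times d$ \emph{matrix measure} has the form $\dd\bW=W\dd\bw$, where $\bw$ is a measure on $\cF$ that is finite on cubes and $W$ is a bounded measurable function with positive semidefinite values. (Every positive semidefinite matrix of measures finite on cubes has this form, with $\bw=\tr\bW$.) The Hilbert space $L^2(\bW)$ consists of the measurable $f:\cX\to\F^d$ with
\[
\|f\|_{L^2(\bW)}^2=\int_\cX\La Wf,f\Ra_{\F^d}\,\dd\bw<\infty,
\]
taken modulo functions of norm zero. We omit the subscript of a norm when the space is clear.

Let $\cL$ be the linear span of the functions $\1_Qe$ with $Q\in\cD$, $e\in\F^d$, and let $\cL_k$ be the span of those with $\rk Q\le k$. The space $\cL$ is dense in $L^2(\bW)$, see Lemma \ref{l:dense}.

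\subsection{Weighted martingale differences}
The subspace
\[
H_Q=\{\1_Qe:e\in\F^d\}\subset L^2(\bW)
\]
has dimension at most $d$. Let $\E_Q^\bW$ be the orthogonal projection onto it, and set
\[
\E_n^\bW=\sum_{Q\in\cD_n}\E_Q^\bW,\qquad \Delta_n^\bW=\E_{n+1}^\bW-\E_n^\bW,\qquad \Delta_Q^\bW=\1_Q\Delta_{\rk Q}^\bW .
\]
The orthogonal projections $\E_n^\bW$ increase with $n$. Hence the $\Delta_Q^\bW$ are mutually orthogonal projections, and $\Delta_n^\bW=\sum_{Q\in\cD_n}\Delta_Q^\bW$. All these operators preserve $\cL$, and $\E_k^\bW\cL\subset\cL_k$. Note also that $\Delta_R^\bW\1_Qe=0$ unless $R$ is a proper ancestor of $Q$.

\section{Setup: well localized operators}\label{s:setup2}

\subsection{Operators defined by forms}
Let $\bW$, $\bV$ be $d\times d$ matrix measures. As in \cite{BCTW}, an operator $T_\bW$ \emph{acting formally} from $L^2(\bW)$ to $L^2(\bV)$ is a sesquilinear form $\La T_\bW f,g\Ra$, defined for $f\in\cL\subset L^2(\bW)$ and $g\in\cL\subset L^2(\bV)$, such that
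\begin{equation}\label{e:add}
\La T_\bW\1_Qe,g\Ra=\sum_{P\in\Ch Q}\La T_\bW\1_Pe,g\Ra
\end{equation}
for all $Q$, $e$, $g$, and likewise in the second variable. Its formal adjoint is given by $\La T_\bV^*g,f\Ra=\overline{\La T_\bW f,g\Ra}$.

If $E$ is an orthogonal projection in $L^2(\bV)$ that preserves $\cL$, then $ET_\bW f$ means the functional $g\mapsto\La T_\bW f,Eg\Ra$ on $\cL$. When its norm is finite, we identify it with a vector of $L^2(\bV)$. Let $\cR$ be a family of cubes whose ranks are bounded below. For $g\in\cL$ the orthogonal sum $\sum_{R\in\cR}\Delta_R^\bV g$ has finitely many nonzero terms, so
\begin{equation}\label{e:pyth}
\Bigl\|\sum_{R\in\cR}\Delta_R^\bV T_\bW f\Bigr\|^2=\sum_{R\in\cR}\|\Delta_R^\bV T_\bW f\|^2
\end{equation}
in $[0,\infty]$. In particular, this applies to the \emph{truncation}
\[
T_\bW^Qf=\sum_{R\in\cD(Q)}\Delta_R^\bV T_\bW f .
\]

\subsection{Well localized operators}
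Fix an integer $r\ge0$.

\begin{defin}\label{d:wl}
We call $T_\bW$ \emph{localized} if $\La T_\bW\1_Qe,\1_Rv\Ra=0$ for all $e,v\in\F^d$ whenever $Q$ and $R$ have no common ancestor. We call it \emph{$r$-lower triangular} if $\Delta_R^\bV T_\bW\1_Qe=0$ for all $e\in\F^d$ in each of the cases
\begin{enumerate}
\item $\rk R\ge\rk Q+r$ and $R\not\subset Q$;
\item $\rk R\ge\rk Q-1$ and $R\not\subset Q^{(r+1)}$.
\end{enumerate}
It is \emph{well localized of radius $r$} if it is localized and $T_\bW$, $T_\bV^*$ are both $r$-lower triangular.
\end{defin}

Triangularity will be used only in the following form.

\begin{lm}\label{l:local}
Let $T_\bW$ be $r$-lower triangular, let $h\in\cL_k$, and let $R\subset S$ be cubes. Then
\[
\Delta_R^\bV T_\bW h=\Delta_R^\bV T_\bW(\1_Sh)
\]
in each of the cases
\begin{enumerate}
\item $\rk S=k$ and $\rk R\ge k+r$;
\item $\rk S=k-r-1$ and $\rk R\ge k-1$.
\end{enumerate}
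\end{lm}

\begin{proof}
We may take $h=\1_Qe$ with $\rk Q\le k$. Suppose $\rk Q=k$. Then either $Q\subset S$ and there is nothing to prove, or $Q\cap S=\varnothing$ and both sides vanish, by the corresponding case of Definition \ref{d:wl}. Smaller ranks follow by downward induction, because both sides are additive over the children of $Q$. Indeed, this is \eqref{e:add} for the left side, and also for the right side if $Q\subset S$; if $Q\not\subset S$, at most one child of $Q$ meets $S$.
\end{proof}

\section{Main results}\label{s:main}

For a cube $Q$, let
\[
D_Q^{\bW,r}=\{\1_Q\Delta_{\rk Q+r}^\bW f:f\in\cL\}=\Bigl\{\sum_{R\in\Ch^rQ}\Delta_R^\bW f:f\in\cL\Bigr\}.
\]
The \emph{dual} of a condition is obtained by replacing $T_\bW$ with $T_\bV^*$ and exchanging $\bW$ and $\bV$. Its constant is marked with a star.

\begin{thm}\label{t:main1}
A well localized operator $T_\bW$ of radius $r$ has a bounded extension $L^2(\bW)\to L^2(\bV)$ if and only if the conditions
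\begin{enumerate}
\item $\|\1_QT_\bW\1_Qe\|_{L^2(\bV)}\le\fT_1\|\1_Qe\|_{L^2(\bW)}$ for $e\in\F^d$,
\item $\|\1_QT_\bW f_Q\|_{L^2(\bV)}\le\fT_2\|f_Q\|_{L^2(\bW)}$ for $f_Q\in D_Q^{\bW,r}$,
\end{enumerate}
and their duals hold uniformly in $Q\in\cD$. In that case
\[
\|T_\bW\|\le(2d+1/2)(\fT_1+\fT_1^*)+(r+1)^{1/2}\fT_2+r^{1/2}\fT_2^*,
\]
and the best testing constants are at most $\|T_\bW\|$.
\end{thm}

The second theorem tests only the truncations.

\begin{thm}\label{t:main2}
A well localized operator $T_\bW$ of radius $r$ has a bounded extension $L^2(\bW)\to L^2(\bV)$ if and only if the conditions
\begin{enumerate}
\item $\|T_\bW^Q\1_Qe\|_{L^2(\bV)}\le\fT_1\|\1_Qe\|_{L^2(\bW)}$ for $e\in\F^d$,
\item $\|T_\bW^Qf_Q\|_{L^2(\bV)}\le\fT_2\|f_Q\|_{L^2(\bW)}$ for $f_Q\in D_Q^{\bW,r}$,
\item $|\La T_\bW\1_Qe,\1_Qv\Ra|\le\fT_3\|\1_Qe\|_{L^2(\bW)}\|\1_Qv\|_{L^2(\bV)}$ for $e,v\in\F^d$,
\end{enumerate}
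and the duals of \textup{(i)}, \textup{(ii)} hold uniformly in $Q\in\cD$. In that case
\begin{equation}\label{e:main}
\|T_\bW\|\le2d(\fT_1+\fT_1^*)+(r+1)^{1/2}\fT_2+r^{1/2}\fT_2^*+\fT_3,
\end{equation}
and the best testing constants are at most $\|T_\bW\|$.
\end{thm}

The bounds in \cite{BCTW} have $C(d)^{1/2}$ in place of $2d$, and $(r+1)^{1/2}$ in place of $r^{1/2}$.

In both theorems, necessity and the last assertion hold because orthogonal projections are contractions. Moreover, $\|T_\bW^Qf\|\le\|\1_QT_\bW f\|$, so the hypotheses of Theorem \ref{t:main1} imply those of Theorem \ref{t:main2} with the same constants and with $\fT_3=\min(\fT_1,\fT_1^*)\le(\fT_1+\fT_1^*)/2$. It therefore remains to prove \eqref{e:main}.

\section{The embedding theorem and its proof}\label{s:embed}

Only the measure $\bW$ appears in this section, so we write $\E_Q$ for $\E_Q^\bW$.

\begin{thm}[\cite{CT}, with the constant of \cite{KMR}]\label{t:embed}
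Let $\cK$ be a Hilbert space, and let $B_Q:H_Q\to\cK$, $Q\in\cD$, be linear maps such that
\begin{equation}\label{e:carl}
\sum_{R\in\cD(Q)}\|B_R(\1_Rh)\|^2\le b^2\|h\|^2\qquad\text{for all }Q\in\cD,\ h\in H_Q.
\end{equation}
Then
\[
\sum_{Q\in\cD}\|B_Q\E_Qf\|^2\le4d^2b^2\|f\|^2\qquad\text{for all }f\in L^2(\bW).
\]
\end{thm}

\begin{rem*}
The formulation in \cite{CT, BCTW} corresponds to $B_Q(\1_Qe)=A_Q^{1/2}\bW(Q)e$ with matrices $A_Q\ge0$, for which $B_Q\E_Qf=A_Q^{1/2}\int_Q\dd\bW f$. The two formulations are equivalent, since every nonnegative quadratic form on $H_Q$ can be written as $\|A_Q^{1/2}\bW(Q)e\|^2$.
\end{rem*}

We will use \emph{Bernstein's inequality} \cite[Ch.~X, \S3]{Zy}: a real trigonometric polynomial $p$ of degree at most $m$ satisfies $|p'(0)|\le m\max|p|$. For $p$ with coefficients in a Hilbert space it gives $\|p'(0)\|\le m\max\|p\|$, on applying it to $\re\La p(\theta),y\Ra$ with unit vectors $y$.

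To prove the theorem we may assume that $b=1$ and that only finitely many $B_Q$ are nonzero. Define the self-adjoint operator $M_Q$ on $H_Q$ by
\[
\La M_Qh,h\Ra=\sum_{R\in\cD(Q)}\|B_R(\1_Rh)\|^2,\qquad\text{so that}\quad 0\le M_Q\le\I .
\]

\subsection{A least squares problem}
Fix $f$ and $\theta\in\R$ with $\cos\theta\ne0$, and write $c=\cos\theta$, $s=\sin\theta$. The quadratic functional
\[
J_Q(h)=c^2\|\1_Qf-h\|^2+s^2\La M_Qh,h\Ra,\qquad h\in H_Q,
\]
attains its minimum at
\[
h_Q=c^2G_Q^{-1}\E_Qf,\qquad\text{where}\quad G_Q=c^2\I+s^2M_Q .
\]
Splitting $Q$ into its children, and using the minimality of $h_P$ on each child $P$, we get
\begin{align*}
J_Q(h_Q)&=s^2\|B_Qh_Q\|^2+\sum_{P\in\Ch Q}J_P(\1_Ph_Q)\\
&\ge s^2\|B_Qh_Q\|^2+\sum_{P\in\Ch Q}J_P(h_P).
\end{align*}
So the numbers $\mu_n=\sum_{Q\in\cD_n}J_Q(h_Q)$ satisfy $s^2\sum_{Q\in\cD_n}\|B_Qh_Q\|^2\le\mu_n-\mu_{n+1}$. They lie in $[0,c^2\|f\|^2]$, since $J_Q(h_Q)\le J_Q(0)=c^2\|\1_Qf\|^2$. Summing over $n$ and dividing by $c^2$ gives
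\begin{equation}\label{e:pen}
\sum_{Q\in\cD}\|sc\,B_QG_Q^{-1}\E_Qf\|^2\le\|f\|^2 .
\end{equation}

\subsection{Removing the penalty}
Let $\adj G_Q=(\det G_Q)\,G_Q^{-1}$ be the adjugate of $G_Q$. Consider the vector
\[
p(\theta)=\bigl(\sin\theta\cos\theta\;B_Q(\adj G_Q)\E_Qf\bigr)_{Q:\,B_Q\ne0}
\]
in a finite orthogonal sum of copies of $\cK$. The entries of $G_Q$ are trigonometric polynomials in $\theta$ of degree at most $2$, and those of $\adj G_Q$ are, up to sign, minors of order at most $d-1$. Hence $p$ is a trigonometric polynomial of degree at most $2d$.

Since $0\le G_Q\le\I$, we have $0\le\det G_Q\le1$. Thus \eqref{e:pen} gives $\|p(\theta)\|\le\|f\|$ when $\cos\theta\ne0$, and so for all $\theta$ by continuity. At $\theta=0$ we have $G_Q=\I$, so $p'(0)=(B_Q\E_Qf)_Q$. Bernstein's inequality yields $\|p'(0)\|\le2d\|f\|$, which is Theorem \ref{t:embed}.\qed

\section{Estimates of well localized operators}\label{s:proof}

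We now prove \eqref{e:main}. Write $T=T_\bW$ and $T^Q=T_\bW^Q$.

\subsection{Estimate of the square function}

\begin{lm}\label{l:square}
Let $T$ be $r$-lower triangular and satisfy conditions \textup{(i)} and \textup{(ii)} of Theorem \ref{t:main2}. Then for $f\in\cL$ and $j\in\{0,1\}$,
\[
\Bigl(\sum_{n\in\Z}\|\Delta_n^\bV T\E_{n+j}^\bW f\|^2\Bigr)^{1/2}\le\bigl(2d\,\fT_1+(r+j)^{1/2}\fT_2\bigr)\|f\|.
\]
\end{lm}

\begin{proof}
We estimate separately the contributions of the two parts of
\begin{equation}\label{e:split}
\E_{n+j}^\bW f=\E_{n-r}^\bW f+\sum_{n-r\le k<n+j}\Delta_k^\bW f ,
\end{equation}
using \eqref{e:pyth} throughout.

For the first part, define $B_Qh=\sum_{R\in\Ch^rQ}\Delta_R^\bV Th$ for $h\in H_Q$. If $h\in H_Q$ and $S\in\cD(Q)$, then $B_S(\1_Sh)=\sum_{R\in\Ch^rS}\Delta_R^\bV Th$ by Lemma \ref{l:local}(i). So testing condition (i) gives
\[
\sum_{S\in\cD(Q)}\|B_S(\1_Sh)\|^2\le\|T^Qh\|^2\le\fT_1^2\|h\|^2 ,
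\]
which is \eqref{e:carl} with $\cK=L^2(\bV)$. By Lemma \ref{l:local}(i) for $\E_{n-r}^\bW f\in\cL_{n-r}$, followed by Theorem \ref{t:embed},
\[
\sum_{n\in\Z}\|\Delta_n^\bV T\E_{n-r}^\bW f\|^2=\sum_{Q\in\cD}\|B_Q\E_Q^\bW f\|^2\le4d^2\fT_1^2\|f\|^2 .
\]

For the second part, fix $k$. Each cube $R$ of rank at least $k$ lies in a unique $Q\in\cD_{k-r}$, and $\1_Q\Delta_k^\bW f\in D_Q^{\bW,r}$. By Lemma \ref{l:local}(ii) for $\Delta_k^\bW f\in\cL_{k+1}$, followed by testing condition (ii),
\[
\sum_{n\ge k}\|\Delta_n^\bV T\Delta_k^\bW f\|^2\le\sum_{Q\in\cD_{k-r}}\|T^Q(\1_Q\Delta_k^\bW f)\|^2\le\fT_2^2\|\Delta_k^\bW f\|^2 .
\]
The sum in \eqref{e:split} has $r+j$ terms, all with $k\le n$. By Cauchy--Schwarz,
\[
\sum_{n\in\Z}\Bigl\|\sum_{n-r\le k<n+j}\Delta_n^\bV T\Delta_k^\bW f\Bigr\|^2\le(r+j)\fT_2^2\sum_{k\in\Z}\|\Delta_k^\bW f\|^2\le(r+j)\fT_2^2\|f\|^2 .
\]
Minkowski's inequality completes the proof.
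\end{proof}

\subsection{Estimate of the bilinear form}
By density, it is enough to bound $\La Tf,g\Ra$ for $f,g\in\cL$. Having a common ancestor is an equivalence relation on cubes. Cubes from different classes are disjoint, and they do not interact because $T$ is localized. By Cauchy--Schwarz over the classes, we may therefore assume that the finitely many cubes used in $f$ and $g$ all belong to $\cD(Q_0)$ for one cube $Q_0$.

Let $m=\rk Q_0$, and choose $N>m$ with $f,g\in\cL_N$. Telescoping $\La T\E_n^\bW f,\E_n^\bV g\Ra$ from $n=m$ to $n=N$ gives
\begin{align*}
\La Tf,g\Ra=\La T\E_{Q_0}^\bW f,\E_{Q_0}^\bV g\Ra&+\sum_{n=m}^{N-1}\La T\E_{n+1}^\bW f,\Delta_n^\bV g\Ra\\
&+\sum_{n=m}^{N-1}\La T\Delta_n^\bW f,\E_n^\bV g\Ra .
\end{align*}
By condition (iii), the first term is at most $\fT_3\|f\|\|g\|$ in absolute value. Since $\sum_n\|\Delta_n^\bV g\|^2\le\|g\|^2$, Cauchy--Schwarz and Lemma \ref{l:square} with $j=1$ bound the first sum by
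\[
\bigl(2d\,\fT_1+(r+1)^{1/2}\fT_2\bigr)\|f\|\|g\|.
\]
The second sum is the complex conjugate of $\sum_n\La T_\bV^*\E_n^\bV g,\Delta_n^\bW f\Ra$. The same lemma, applied to $T_\bV^*$ with $j=0$, bounds it by $(2d\,\fT_1^*+r^{1/2}\fT_2^*)\|f\|\|g\|$. Adding the three bounds gives \eqref{e:main}, and Theorems \ref{t:main1} and \ref{t:main2} are proved.\qed

\section{Sharpness of the embedding constant}\label{s:sharp}

The example below was suggested by a bound from systems theory: a strictly proper stable transfer function is at most twice the sum of its Hankel singular values \cite{Gl}. That bound is approached by functions with widely separated poles.

\begin{prop}
For every $d\ge1$, Theorem \ref{t:embed} fails if $4d^2$ is replaced by a smaller number.
\end{prop}

\begin{proof}
Let $\cX=\{0,1,2,\dots\}$ and $Q_n=\{n,n+1,\dots\}$. Put $\cD_n=\{\{0\},\dots,\{n-1\},Q_n\}$ for $n\ge0$, and $\cD_n=\{\cX\}$ for $n<0$. For $0<\varepsilon<1$ and $1\le j\le d$, let $\lambda_j=1-\varepsilon^j$ and $u_j=(\lambda_j^k)_{k\ge0}\in\ell^2$. Define
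\[
\bW(\{k\})=w_kw_k^T,\qquad w_k=(\lambda_1^k,\dots,\lambda_d^k)^T .
\]
The map $f\mapsto(w_k^Tf(k))_{k\ge0}$ identifies $L^2(\bW)$ with $\ell^2$, and $H_{Q_n}$ with the span of the sequences $\1_{Q_n}u_j$. Set
\[
\psi=\sum_{j=1}^d(-1)^j(2j-1)(1-\lambda_j^2)u_j,\qquad \phi_n(u)=\sum_{k\ge0}\psi(k)u(n+k).
\]
Let $B_{Q_n}$ be the restriction of $\phi_n$ to $H_{Q_n}$ for $n\ge0$, and let $B_Q=0$ for all other cubes. The functional $\phi_n$ is the inner product with a vector of $H_{Q_n}$, so $B_{Q_n}\E_{Q_n}^\bW=\phi_n$.

We first check \eqref{e:carl}. We have $\phi_n(u_i)=\alpha_i\lambda_i^n$, where
\[
\alpha_i=\sum_{j=1}^d(-1)^j(2j-1)\frac{1-\lambda_j^2}{1-\lambda_i\lambda_j}.
\]
As $\varepsilon\to0$, the fraction tends to $2$, $1$ or $0$ according as $j<i$, $j=i$ or $j>i$. Since $\sum_{j\le i}(-1)^j(2j-1)=(-1)^ii$, it follows that $\alpha_i\to(-1)^i$. Also
\[
\frac{\La u_i,u_j\Ra^2}{\|u_i\|^2\|u_j\|^2}=\frac{(1-\lambda_i^2)(1-\lambda_j^2)}{(1-\lambda_i\lambda_j)^2}\to0\qquad(i\ne j).
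\]
The map $h\mapsto(\phi_n(h))_{n\ge0}$ on $H_{Q_0}$ sends $u_i$ to $\alpha_iu_i$, so its norm $b_\varepsilon$ tends to $1$. This is \eqref{e:carl} for $Q_0$ and its ancestors, with $b=b_\varepsilon$. A shift of the index gives the same bound for each $Q_n$, and the condition is trivial for the one-point cubes.

Now take $u=\1_{\{0,\dots,N-1\}}$ and let $N\to\infty$. Since $\psi\in\ell^1$,
\[
\frac1{\|u\|^2}\sum_{n\ge0}|\phi_n(u)|^2\longrightarrow\Bigl|\sum_{k\ge0}\psi(k)\Bigr|^2=\Bigl|\sum_{j=1}^d(-1)^j(2j-1)(1+\lambda_j)\Bigr|^2 .
\]
The right side tends to $4d^2$ as $\varepsilon\to0$.
\end{proof}

\section{Appendix: density of simple functions}

For completeness we include the proof of this standard fact.

\begin{lm}\label{l:dense}
The space $\cL$ is dense in $L^2(\bW)$.
\end{lm}

\begin{proof}
Let $f\in L^2(\bW)$ be orthogonal to $\cL$. By Cauchy--Schwarz, $Wf$ is $\bw$-integrable on each cube, and by orthogonality its integral over each cube is zero. For $Q\in\cD_0$, the family $\cD(Q)\cup\{\varnothing\}$ is closed under intersections and generates the measurable subsets of $Q$. By the uniqueness theorem for measures, $Wf=0$ $\bw$-a.e.\ on $Q$. Hence $\|f\|_{L^2(\bW)}=0$.
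\end{proof}

\end{document}
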